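\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}

\title{Linked and ordered digraphs: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract} \noindent
Write $\delta(D)$ for the smallest of all the indegrees and outdegrees in a
digraph~$D$. K\"uhn and Osthus proved that a digraph~$D$ on $n\ge 200k^3$
vertices with $\delta(D)\ge (n+k)/2-1$ has a directed cycle through any $k$
vertices in any prescribed order. We give a self-contained proof which takes
one page and needs only $n\ge 6k^2$. Together with a matching theorem of Haxell,
the same argument works for $n\ge 15k$. This confirms the prediction of K\"uhn
and Osthus that a linear bound suffices.
\end{abstract}
\maketitle

\section{Introduction}\label{intro}

For a digraph~$D$, let $\delta(D)$ be the largest integer~$d$ such that every
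vertex has at least $d$ outneighbours and at least $d$ inneighbours. We call
this the \emph{minimum degree} of~$D$. All paths and cycles in this paper are
directed. A digraph on at least $2\ell$ vertices is \emph{$\ell$-linked} if,
however we choose distinct vertices $x_1,y_1,\dots,x_\ell,y_\ell$, it contains
$\ell$ disjoint paths of which the $i$th leads from~$x_i$ to~$y_i$.

For undirected graphs, connectivity linear in~$\ell$ forces this property
(Bollob\'as and Thomason~\cite{BT}). For digraphs, no amount of strong
connectivity does so, even when $\ell=2$ (Thomassen~\cite{Thomassen}).
Manoussakis~\cite{Manoussakis} conjectured that a minimum degree of $n/2+\ell-1$
is enough, where $n$ is the number of vertices. The case $\ell=2$ is due to
Heydemann and Sotteau~\cite{HS} and the case $\ell=3$ to Manoussakis himself.
K\"uhn and Osthus~\cite{KO} proved the conjecture for all $n\ge 1600\ell^3$.
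Our aim is to give a short proof of their result, in the following stronger form.

\begin{thm}\label{thmlinked}
If $\ell\ge 2$ and $D$ is a digraph on $n\ge 24\ell^2$ vertices with
$\delta(D)\ge n/2+\ell-1$, then $D$ is $\ell$-linked.
\end{thm}

As in~\cite{KO}, this comes from a statement about cycles. A digraph on at
least~$k$ vertices is \emph{$k$-ordered} if any distinct vertices
$s_1,\dots,s_k$ appear on some cycle in the given order. They divide such a
cycle into $k$ paths, which we call its \emph{segments}. To obtain
Theorem~\ref{thmlinked}, apply the next theorem with $k=2\ell$ to the sequence
$x_1,y_1,\dots,x_\ell,y_\ell$ and keep every other segment.

\begin{thm}\label{thmordered}
If $k\ge 2$ and $D$ is a digraph on $n\ge 6k^2$ vertices with
$\delta(D)\ge (n+k)/2-1$, then $D$ is $k$-ordered. Moreover, the cycle can
always be chosen so that each segment has length at most~$4$.
\end{thm}

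The main theorem of~\cite{KO} is the first assertion for $n\ge 200k^3$, and the
segments found there have length at most~6. Examples in~\cite{KO} show that
neither of the above degree conditions can be weakened. The length~4 is optimal
as well (see Proposition~\ref{proplength}).

Our proof of Theorem~\ref{thmordered} quotes no other result, but it borrows two
ideas from~\cite{KO}. One is to postpone those pairs $s_i,s_{i+1}$ which can be
joined greedily at the end. The other is to join the remaining pairs by paths
$s_iazbs_{i+1}$, finding~$z$ by counting the outneighbours of~$a$ which are
inneighbours of~$b$. To prepare for this count, K\"uhn and Osthus take an
extremal system of paths, split most of~$D$ into two dense parts, classify
the~$s_i$ by their neighbours in these parts and use a rerouting argument to
exclude edges between the parts. We replace all of this with one observation.
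If $t$ pairs remain, let~$a$ be an available vertex which receives edges from as
many of their $t$ initial vertices as possible. Then there are at least~$t$
choices for~$z$, and this is just what an induction on~$t$ requires.

K\"uhn and Osthus~\cite[Section~2]{KO} expected a linear bound on~$n$ to be
sufficient. This follows if we use a theorem of Haxell~\cite{Haxell} in place of
the greedy step.

\begin{thm}\label{thmlinear}
Theorem~\ref{thmordered} holds for all $n\ge 15k$. Consequently,
Theorem~\ref{thmlinked} holds for all $n\ge 30\ell$.
\end{thm}

For undirected graphs, the corresponding thresholds were found with linear
bounds on~$n$ by Kierstead, S\'ark\"ozy and Selkow~\cite{KSS} and by
Kawarabayashi, Kostochka and Yu~\cite{KKY}. We are not aware of an earlier
linear bound for digraphs.

\section{Further work and open problems}\label{openprobs}

The theorem of K\"uhn and Osthus has been extended in two directions. Ferrara,
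Jacobson and Pfender~\cite{FJP} found, for an arbitrary multidigraph~$H$, sharp
degree conditions under which a large digraph contains a subdivision of~$H$ with
prescribed branch vertices. K\"uhn, Osthus and Young~\cite{KOY} showed that the
cycle through $s_1,\dots,s_k$ can be taken to be Hamiltonian if $n\ge Ck^9$,
for a suitable constant~$C$. They use the result of~\cite{KO} to obtain an
initial cycle, so Theorem~\ref{thmlinear} may be a first step towards a linear
bound in their theorem.

One can also ask for the best constant in Theorem~\ref{thmlinear}. By
Proposition~\ref{proporder}, the constant~15 cannot be replaced with anything
smaller than~2.

\section{Notation and extremal examples}\label{extremal}

Digraphs have no loops and at most one edge in each direction between two
vertices. Two opposite edges form a cycle of length~2. A digraph is
\emph{complete} if it has all possible edges. The edge from~$x$ to~$y$ is
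written~$xy$. For a vertex set~$A$, the sets of outneighbours and inneighbours
of~$x$ in~$A$ are $N^+_A(x)$ and $N^-_A(x)$, and their sizes are $d^+_A(x)$
and~$d^-_A(x)$. The \emph{length} of a path is its number of edges, and its
\emph{interior} is its set of inner vertices. We put $[k]:=\{1,\dots,k\}$ and
always read $s_{k+1}$ as~$s_1$.

The two examples below are not needed for the proofs of the theorems. The first
shows that the bound on~$n$ has to grow at least linearly.

\begin{prop}\label{proporder}
For each $k\ge 3$, some digraph~$D$ on $n=2k-1$ vertices satisfies
$\delta(D)\ge (n+k)/2-1$ without being $k$-ordered.
\end{prop}

\begin{proof}
Delete the edges of a cycle $s_1\dots s_k$ from a complete digraph on $n$
vertices. The minimum degree is now $n-2\ge (n+k)/2-1$. A cycle through
$s_1,\dots,s_k$ in this order needs an inner vertex on each of its $k$ segments,
but only $k-1$ vertices are available.
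\end{proof}

The second shows that segments of length~3 do not suffice, however large $n$~is.

\begin{prop}\label{proplength}
Let $k\ge 4$ and $n\ge 3k$ be even. There is a digraph~$D$ on $n$ vertices with
$\delta(D)=(n+k)/2-1$, containing distinct vertices $s_1,\dots,s_k$, such that
every cycle through these vertices in this order has a segment of length at
least~$4$.
\end{prop}

\begin{proof}
Take disjoint sets $A$, $B$, $X$ and $S=\{s_1,\dots,s_k\}$ with $|A|=|B|=n/2-k$
and $|X|=k$. Fix $X'\subseteq X$ of size $k/2+1$. Put complete digraphs on
$A\cup X$, on $B\cup X$ and on~$S$, and then delete all the edges~$s_is_{i+1}$.
Join~$s_i$ in both directions to all of $A\cup X'$ if $i$ is odd, and to all of
$B\cup X'$ if $i$ is even. Outside~$X$, all indegrees and outdegrees equal
$(n+k)/2-1$. In~$X$ they are at least $n-k-1\ge (n+k)/2-1$.

Since $|X'|<k$, any cycle as in the statement has a segment avoiding~$X'$. One
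of the first and last inner vertices of this segment lies in~$A$ and the other
in~$B$. No edge joins $A$ and~$B$, so there must be a third inner vertex.
\end{proof}

\section{Proof of Theorem~\ref{thmordered}}\label{mainproof}

Let $D$ be a digraph on $n$ vertices with $\delta(D)\ge (n+k)/2-1$, and let
$s_1,\dots,s_k$ be distinct vertices. Put $S:=\{s_1,\dots,s_k\}$ and
$W:=V(D)\setminus S$. An \emph{$i$-path} is a path from~$s_i$ to~$s_{i+1}$ of
length at most~4 whose interior lies in~$W$. Our task is to choose an $i$-path
for each $i\in[k]$ so that their interiors are disjoint. We say that a set
$Z\subseteq W$ \emph{blocks}~$i$ if it meets every $i$-path.

The following lemma deals with all indices blocked by a given small set~$Z$.
The larger set~$F$ allows us to reserve further vertices.

\begin{lemma}\label{key}
Let $J\subseteq [k]$ and $Z\subseteq F\subseteq W$. Suppose that $Z$ blocks
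every $j\in J$ and that $|F|+2|J|\le (n-k)/2$. Then there are internally
disjoint paths $s_ja_jz_jb_js_{j+1}$ $(j\in J)$ with $z_j\in Z$ and
$a_j,b_j\in W\setminus F$.
\end{lemma}

\begin{proof}
We use induction on~$|J|$, the case $J=\emptyset$ being trivial. Let
$J\neq\emptyset$ and put $U:=W\setminus F$. Since
$\delta(D)-(k-1)\ge (n-k)/2>|F|$, each vertex of~$S$ has both an outneighbour
and an inneighbour in~$U$. For $u\in U$ let
\[
f(u):=|\{j\in J: s_ju \text{ is an edge}\}|.
\]
Choose $a\in U$ with $f(a)$ as large as possible. Then $f(a)\ge 1$, so $s_ia$ is
an edge for some $i\in J$. Let $b\in U$ be any inneighbour of~$s_{i+1}$.

If $j\in J$ and $s_ja$ is an edge, then $as_{j+1}$ is not an edge, because $Z$
blocks~$j$ and $a\notin Z$. Hence $d^+_S(a)\le k-f(a)$. By the definition
of~$f$ we also have $d^-_S(b)\le f(b)+k-|J|$. As $f(b)\le f(a)$, it follows that
\begin{equation}\label{eqS}
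d^+_S(a)+d^-_S(b)\le 2k-|J|.
\end{equation}
Since $Z$ blocks~$i$ and $a,b\notin Z$, the vertices $a$ and~$b$ are distinct
and $ab$ is not an edge. So both $N^+_W(a)$ and $N^-_W(b)$ lie in
$W\setminus\{a,b\}$, a set of size $n-k-2$. By~(\ref{eqS}), their
intersection~$N$ satisfies
\[
|N|\ge 2\delta(D)-(2k-|J|)-(n-k-2)\ge |J|.
\]
Each $z\in N$ gives an $i$-path $s_iazbs_{i+1}$, and so $N\subseteq Z$.

Now apply the induction hypothesis to $J\setminus\{i\}$, $Z$ and
$F\cup\{a,b\}$. We obtain paths for all $j\in J\setminus\{i\}$ which avoid $a$
and~$b$ and use only $|J|-1$ vertices of~$Z$ altogether. So they miss some
$z\in N$, and we can add the path $s_iazbs_{i+1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmordered}]
Let $J$ consist of those $j\in[k]$ which are blocked by some set
$Z_j\subseteq W$ of size at most $3(k-1)$. Fix one such set for each $j\in J$
and let $Z$ be their union. As $n\ge 6k^2$, we have
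\[
|Z|+2|J|\le 3k(k-1)+2k\le (n-k)/2.
\]
So Lemma~\ref{key} with $F:=Z$ gives internally disjoint $j$-paths for all
$j\in J$. Now take the indices $i\notin J$ one at a time. The paths chosen so
far have at most $3(k-1)$ inner vertices in total. Since $i\notin J$, these
vertices do not block~$i$, and we can choose an $i$-path which avoids them.
The resulting $k$ paths form the required cycle.
\end{proof}

The cycle can be found without knowing~$J$ in advance. Start with
$J=Z=\emptyset$, apply Lemma~\ref{key} and try to add the other paths greedily.
If this fails at~$i$, then the at most $3(k-1)$ inner vertices used so far
block~$i$. Add them to~$Z$, add $i$ to~$J$ and start again. There are at most
$k$ restarts, so for $n\ge 6k^2$ the running time is polynomial even if $k$ is
part of the input.

\section{Proof of Theorem~\ref{thmlinear}}\label{linearproof}

We need the following extension of Hall's theorem.

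\begin{thm}[Haxell~\cite{Haxell}]\label{thmHaxell}
Let $r\ge 1$ and let $I$ be a finite set. For each $i\in I$ let $\mathcal H_i$
be a finite family of nonempty sets, each of size at most~$r$. Suppose that for
every nonempty $I'\subseteq I$, any set which meets all members of
$\bigcup_{i\in I'}\mathcal H_i$ has more than $(2r-1)(|I'|-1)$ elements. Then
there are pairwise disjoint sets $H_i\in\mathcal H_i$ $(i\in I)$.
\end{thm}

(This is often stated for sets of size exactly~$r$, as
in~\cite[Theorem~1.1]{Annamalai}. To get the version above, pad each set with
new elements of its own.)

\begin{proof}[Proof of Theorem~\ref{thmlinear}]
We keep the notation of Section~\ref{mainproof} and assume that $n\ge 15k$.
Choose $J\subseteq[k]$ as large as possible such that some set $Z\subseteq W$
with $|Z|\le 5|J|$ blocks every $j\in J$. (Possibly $J=Z=\emptyset$.) Let $I$
consist of those $i\in[k]\setminus J$ for which $s_is_{i+1}$ is not an edge. For
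$i\in I$, let $\mathcal H_i$ be the family of interiors of all $i$-paths
avoiding~$Z$. These interiors are nonempty and have size at most~3.

Suppose that $\emptyset\neq I'\subseteq I$ and that a set $Z'\subseteq W$ meets
all members of $\bigcup_{i\in I'}\mathcal H_i$. Then $Z\cup Z'$ blocks every
index in $J\cup I'$, so $|Z'|>5|I'|$ by the choice of~$J$. Hence
Theorem~\ref{thmHaxell} with $r=3$ gives internally disjoint $i$-paths
$(i\in I)$ which avoid~$Z$. Let $F$ be the union of~$Z$ and their interiors. Then
\[
|F|+2|J|\le 5|J|+3|I|+2|J|\le 7k\le (n-k)/2.
\]
So Lemma~\ref{key} gives internally disjoint $j$-paths $(j\in J)$ which avoid
$F\setminus Z$. For each $i\notin I\cup J$ we use the edge~$s_is_{i+1}$.
Together these paths form the required cycle. The assertion about linkedness
follows by taking $k=2\ell$.
\end{proof}

\end{document}
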